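\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sX}{\mathcal X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
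\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\title[Singular and irregular fibers of coisotropic fibrations]{Singular and irregular fibers of coisotropic fibrations on holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehn and Pacienza proved that a smooth general fiber $F$ of a coisotropic fibration on a holomorphic symplectic $2n$-fold deforms along its Hodge locus if $(n-\dim F)\,h^1(\sO_F)=0$, and asked whether this condition is needed. We show that it is: there are counterexamples for every value of $(n,\dim F,h^1(\sO_F))$ that it excludes. Smoothness, in contrast, is not needed: the general leaf of any algebraically coisotropic subvariety is stable as soon as $h^1(\sO_F)=0$, whatever its singularities.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a holomorphic symplectic manifold of dimension $2n$: it is compact, K\"ahler and simply connected, and $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. A subvariety $F\subset X$ determines two subsets of the Kuranishi space $\Def(X)$, the locus $\Def(F,X)$ over which $F$ deforms and the locus $\Hdg_F$ where $[F]$ stays a Hodge class. One calls $F$ \emph{stable} if they coincide. Voisin \cite{Voi92} proved that Lagrangian submanifolds are stable.

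Her work on zero-cycles \cite{Voi16} drew attention to algebraically coisotropic subvarieties $P\subset X$. If $P$ has codimension $k$, it carries a meromorphic fibration $\phi:P\dashrightarrow B$ whose fibers, the closures of its leaves, are isotropic of dimension $k$. Lehn and Pacienza \cite[Theorem 1.1]{LP} proved that the general fiber $F$ is stable, and that its deformations again sweep out coisotropic subvarieties, under two assumptions. The first is that $F$ is smooth and $\phi$ is almost holomorphic; then $P$ is called \emph{smoothly} algebraically coisotropic. The second is
\begin{equation}\label{eq:hyp}
(n-k)\,h^1(\sO_F)=0 .
\end{equation}
They suggested that the first assumption might be relaxed, and left open whether \eqref{eq:hyp} can be removed.

Some singular cases are known. For $k=n$, normal crossing subvarieties were treated by Lehn \cite{Leh}, with recent further results by H\"oring, Lazi\'c and Lehn \cite{HLL}. For $k=1$, rational curves are covered by \cite{Ran,CMP}. Exceptional loci of birational contractions were studied by Bakker and Lehn \cite{BL}.

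Our first result removes the first assumption altogether when $k<n$.

\begin{thm}\label{thm:A}
Let $P\subset X$ be any algebraically coisotropic subvariety of codimension $1\le k\le n$, and let $F$ be the closure of a general leaf, with arbitrary singularities. Suppose that $h^1(\sO_F)=0$. Then
\[
\Def(F,X)=\Hdg_F,
\]
and this locus is smooth of codimension $\rk\big(H^2(X,\C)\to H^2(F,\C)\big)$. For every $t\in\Hdg_F$, the manifold $X_t$ contains an algebraically coisotropic subvariety $P_t$ of codimension $k$ whose leaves are deformations of $F$.

The same holds for the general fiber $f:F\to X$ of any model of $P$ \textup{(}Definition \ref{def:model}\textup{)}, for instance the normalization of the closure of a general leaf, provided that $f$ is unramified and $h^1(\sO_F)=0$.
\end{thm}

Our second result answers the question about \eqref{eq:hyp} in the negative. For a $K3$ surface $S$ and $n\ge2$, we view $\Def(S)$ as the hypersurface of $\Def(S^{[n]})$ parametrizing Hilbert schemes of deformations of $S$.

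\begin{thm}\label{thm:B}
Let $1\le k<n$. Let $S$ be a projective $K3$ surface and $C\subset S$ a smooth connected curve of positive genus. If $k\ge2$, let $R\subset S$ be a smooth rational curve disjoint from $C$. For general points $p_1,\dots,p_{n-k}\in S$, the submanifold
\[
F=\{c+\zeta+p_1+\dots+p_{n-k}\mid c\in C,\ \zeta\in R^{[k-1]}\}\cong C\times\PP^{k-1}
\]
of $X=S^{[n]}$ is a general fiber of a smoothly algebraically coisotropic subvariety, and the following hold.
\begin{enumerate}
\item $\Hdg_F$ is smooth of codimension $\min(k,2)$, and $F$ deforms to first order in every direction tangent to $\Hdg_F$.
\item $\Def(F,X)=\Hdg_F\cap\Def(S)$, and this is a smooth hypersurface in $\Hdg_F$. In particular $F$ is not stable.
\end{enumerate}
\end{thm}

Thus the range of the theorem of Lehn and Pacienza is exactly right.

\begin{cor}\label{cor:sharp}
Fix integers $1\le k\le n$ and $q\ge0$. The following are equivalent.
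\begin{enumerate}
\item[(i)] Every $k$-dimensional general fiber $F$ of a smoothly algebraically coisotropic subvariety of a holomorphic symplectic $2n$-fold with $h^1(\sO_F)=q$ is stable.
\item[(ii)] $(n-k)q=0$.
\end{enumerate}
\end{cor}

For all $1\le k<n$ the unstable fibers can even be taken to be constant cycle subvarieties, which is the setting of \cite{Voi16}; see Example \ref{ex:cc}.

Let us describe the proofs. The $T^1$-lifting argument of \cite{LP} rests on Hodge theory for the sheaves $\Omega^p_F$, which is not available for arbitrary singularities. We deform instead the whole family of leaves near $F$, regarded as a singular Lagrangian subvariety of $X\times B$. This is done by a formal version of Moser's method, with Hamiltonian functions in place of vector fields, in the spirit of \cite{KV}. Only the structure sheaf then intervenes. For Theorem \ref{thm:B} we contract $S^{[n]}$ to the symmetric product, whose deformations were studied by Fantechi \cite{Fan}. The obstruction becomes a vector field in the variable $p_1$, and we compute it from its pole along $C$. Poles were used to detect second order obstructions in another context by Mukai and Nasu \cite{MN}.

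\section{Isotropic and coisotropic subvarieties}

Subvarieties are closed, reduced and irreducible, and $\tilde Y$ denotes a K\"ahler resolution of a subvariety $Y$. We call $Y$ \emph{isotropic} if $\sigma$ vanishes on $Y_\reg$, or equivalently if $[\sigma]$ pulls back to zero on $\tilde Y$. A subvariety $P$ of codimension $k$ is \emph{coisotropic} if $T_P^\perp\subset T_P$ on $P_\reg$. It is \emph{algebraically coisotropic} if the rank $k$ foliation $T_P^\perp$ is generically tangent to the fibers of a dominant meromorphic map $\phi:P\dashrightarrow B$ to a compact manifold of dimension $2n-2k$. We take the general fiber of $\phi$ to be irreducible.

\begin{definition}\label{def:model}
A \emph{model} of $P$ is a reduced irreducible compact complex space $\Gamma$ with a bimeromorphic morphism $e:\Gamma\to P$ such that $\pi=\phi\circ e$ is holomorphic. Its \emph{general fiber} is the restriction $f:F\to X$ of $e$ to $F=\pi^{-1}(b)$, for general $b\in B$.
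\end{definition}

For the graph of $\phi$, the map $f$ is the inclusion of the closure of a leaf. For the normalized graph, it is the normalization of this closure. Generality of $b$ will be used as follows. The map $\pi$ is flat along $F$, the fiber $F$ is reduced and irreducible, and $e$ is a local embedding at a general point of $F$. The map $F\to f(F)$ is bimeromorphic. Finally, there is a symplectic form $\sigma_B$ near $b$ with $e^*\sigma=\pi^*\sigma_B$ on $\Gamma_\reg$. Indeed, on a resolution of $\Gamma$ the closed form $e^*\sigma$ has the vertical vectors in its kernel. It therefore descends over the locus of smooth fibers, and its generic rank is $\dim B$.

The first lemma goes back to \cite[Lemme 1.5]{Voi92} and \cite{Leh}.

\begin{lemma}\label{lem:kernel}
Let $Y\subset X$ be an isotropic subvariety of dimension $k\geq1$. The maps from $H^2(X,\C)$ given by restriction to $Y$, by pullback to $\tilde Y$ and by cup product with $[Y]$ have the same kernel $K(Y)$. It is a rational Hodge substructure containing $\sigma$ and $\bar\sigma$.
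\end{lemma}

\begin{proof}
The first two kernels agree because $H^2(X)$ is pure of weight $2$, while the kernel of $H^2(Y)\to H^2(\tilde Y)$ has weights $\le1$. This is \cite[Proposition 8.2.7]{Del}; see \cite{Fuj80} for the K\"ahler case. Call this kernel $K$. It is contained in the third kernel and it contains $\sigma,\bar\sigma$.

It follows that $H^2(X,\C)\to H^2(Y,\sO_Y)$ vanishes, so integral classes on $X$ restrict to classes of line bundles on $Y$. Moreover, restrictions of K\"ahler classes form an open subset of the image of $H^2(X,\R)$, so one of them is the class of an ample line bundle $H$ on $Y$, as in \cite[Theorem 1.1]{Leh}. Let $\alpha$ be an integral class with $\alpha\cup[Y]=0$. On $Y$ we have $\alpha H^{k-1}=0$ and, if $k\ge2$, also $\alpha^2H^{k-2}=0$. Hence $\alpha|_Y$ is numerically trivial by \cite[Theorem 9.6.3]{Kle}. Its pullback to $\tilde Y$ is then torsion, so $\alpha\in K$.
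\end{proof}

The local statement in the next proof also underlies the lifting of singular Lagrangians in \cite{DK}.

\begin{lemma}\label{lem:primitive}
Let $Y\subset X$ be isotropic and let $\theta$ be a $C^\infty$ one-form near $Y$ with $d\theta=\sigma$. Then the class of the closed form $\theta|_{\tilde Y}$ lies in the image of $H^1(Y,\C)\to H^1(\tilde Y,\C)$.
\end{lemma}

\begin{proof}
We show that each $y\in Y$ has a neighborhood carrying a continuous function whose pullback to $\tilde Y$ is a primitive of $\theta$. The differences of such functions are locally constant and give the required \v Cech class.

After subtracting an exact form we may assume that $\theta$ is holomorphic near $y$. Let $E\subset\tilde Y$ be the fiber over $y$. Local primitives of $\theta|_{\tilde Y}$ are locally constant on $E$. Those that vanish on $E$ therefore glue to a primitive $u$ near $E$. On the reduction of $\tilde Y\times_Y\tilde Y$, the function $u\circ\mathrm{pr}_1-u\circ\mathrm{pr}_2$ has zero differential at the smooth points and vanishes on $E\times E$. So it vanishes near $E\times E$. Since $\tilde Y\to Y$ is proper, $u$ descends to a continuous function near $y$.
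\end{proof}

\begin{prop}\label{prop:sweep}
Let $Z$ be an irreducible closed analytic subset of the Barlet space of $k$-cycles of $X$. Suppose that for a Zariski dense set of points $z\in Z$ the cycle $Y_z$ is an isotropic subvariety and $H^1(Y_z,\C)\to H^1(\tilde Y_z,\C)$ is zero. Suppose also that the union $P$ of all the $Y_z$ has dimension at least $2n-k$. Then $P$ is an algebraically coisotropic subvariety of codimension $k$, and the general $Y_z$ is the closure of a leaf.
\end{prop}

\begin{proof}
The space $Z$ is compact \cite{Fuj78}, so $P$ is a subvariety. Let $p:\mathcal C\to Z$ be the universal cycle, $\tilde p:\tilde{\mathcal C}\to Z$ a resolution of it, and $e:\tilde{\mathcal C}\to X$ the evaluation map. Over a smooth dense Zariski open subset $Z^\circ$, the map $\tilde p$ is smooth, its fibers resolve the $Y_z$, and $R^1p_*\C$ is a local system. The class of $e^*\sigma$ on the fibers and the morphism $R^1p_*\C\to R^1\tilde p_*\C$ vanish at one point of $Z^\circ$, hence on all of $Z^\circ$.

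Fix $z_0\in Z^\circ$. By Lemma \ref{lem:kernel} we can write $\sigma=d\theta$ near $Y_{z_0}$. By Lemma \ref{lem:primitive}, $e^*\theta$ is exact on all fibers of $\tilde p$ near $z_0$. Let $w$ be a $C^\infty$ lift of a vector field on $Z^\circ$. Then the Lie derivative $L_we^*\theta$ is fiberwise exact, and hence so is $\iota_we^*\sigma$. As the fibers are isotropic, the restriction of the latter form to a fiber does not depend on the lift, so it is holomorphic. Being exact, it is zero.

Thus the vertical vectors lie in the kernel of $e^*\sigma$. At a general point of $P$ this gives $T_{Y_z}\subset T_P^\perp$. The right-hand side has dimension $2n-\dim P\le k$, so equality holds. Hence $P$ is coisotropic of codimension $k$ and the $Y_z$ are tangent to its foliation. Only one of them passes through a general point, and we obtain the fibration $P\dashrightarrow Z$.
\end{proof}

\section{The Hodge locus}

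We treat $\Def(X)$ and its subsets as germs, shrinking representatives when necessary. Let $\sX\to\Def(X)$ be the Kuranishi family and $\sigma_t$ a holomorphic family of symplectic forms on its fibers. We identify $H^*(X_t,\C)$ with $H^*(X,\C)$. Contraction with $\tau\in H^1(X,T_X)$ is a derivation $\tau\ctr$ of $H^*(X,\C)$, and the Zariski tangent space of $\Hdg_Y$ is $\{\tau\mid\tau\ctr[Y]=0\}$. For isotropic $Y$ put
\[
\Sigma_Y=\{t\in\Def(X)\mid[\sigma_t]\in K(Y)\}.
\]
The comparison of $\Hdg_Y$ and $\Sigma_Y$ is the subject of \cite[\S1]{Voi92} and \cite[\S3]{LP}. We need only the following.

\begin{prop}\label{prop:hodge}
Let $Y\subset X$ be an isotropic subvariety. Then $\Sigma_Y$ is smooth, of codimension $\rk\big(H^2(X,\C)\to H^2(Y,\C)\big)$. The locus $\Hdg_Y$ is also smooth, and its tangent space is contained in that of $\Sigma_Y$.
\end{prop}

\begin{proof}
By the local Torelli theorem, $\Sigma_Y$ is the germ at $\sigma$ of the intersection of the period quadric with $\PP(K(Y))$. This intersection is transverse because $\bar\sigma\in K(Y)$. Its tangent space is $\{\tau\mid\tau\ctr\sigma\in K(Y)\}$. If $\tau\ctr[Y]=0$, then applying $\tau\ctr$ to $\sigma\cup[Y]=0$ gives $(\tau\ctr\sigma)\cup[Y]=0$. So $\tau$ is tangent to $\Sigma_Y$ by Lemma \ref{lem:kernel}.

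It remains to see that $\Hdg_Y$ is smooth. By \cite{LL,Ver}, the standard action of $\mathfrak g=\mathfrak{so}(H^2(X,\R))$ extends to $H^*(X,\R)$ in such a way that, for every $t$, some $W_t\in\mathfrak g$ acts on $H^{r,s}(X_t)$ by $\sqrt{-1}\,(r-s)$. By the local Torelli theorem, $t\mapsto W_t$ identifies $\Def(X)$ with a neighborhood of $W_0$ in its adjoint orbit. On the tangent space $[\mathfrak g,W_0]$ we have $(\operatorname{ad}W_0)^2=-4$.

Let $\mathfrak h\subset\mathfrak g$ be the annihilator of $[Y]$. Then $\Hdg_Y=\{t\mid W_t\in\mathfrak h\}$, so $\Hdg_Y$ contains the local orbit of $W_0$ under $\exp\mathfrak h$. A Zariski tangent vector to $\Hdg_Y$ gives an element $\dot W\in\mathfrak h\cap[\mathfrak g,W_0]$, and
\[
\dot W=\tfrac14[[W_0,\dot W],W_0]\in[\mathfrak h,W_0]
\]
is tangent to this orbit. Hence the dimension of $\Hdg_Y$ equals that of its Zariski tangent space.
\end{proof}

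\begin{lemma}\label{lem:first}
Let $F$ be a general fiber of a smoothly algebraically coisotropic subvariety $P$. Then $F$ deforms to first order in the direction $\tau$ if and only if $\tau\ctr\sigma\in H^1(X,\Omega_X)$ maps to zero in $H^1(F,\Omega_P|_F)$. In this case $\tau$ is tangent to $\Hdg_F$.
\end{lemma}

\begin{proof}
The obstruction is the image of $\tau$ in $H^1(F,N_{F/X})$. The variety $P$ is smooth near $F$ and $T_F^\perp=T_P|_F$. So $\sigma$ identifies $T_X|_F\to N_{F/X}$ with $\Omega_X|_F\to\Omega_P|_F$. If the obstruction vanishes, $\tau|_F$ comes from $H^1(F,T_F)$. Then $\int_F\tau\ctr\gamma=0$ for all $\gamma\in H^{k+1,k-1}(X)$, which means that $\tau\ctr[F]=0$.
\end{proof}

\section{Deformations of singular fibers}\label{sec:sing}

Let $f:F\to X$ be the general fiber of a model $\Gamma$ of $P$. We assume in this section that $f$ is unramified and that $h^1(\sO_F)=0$. Write $\Hdg_F$ and $\Sigma$ for the loci attached to $f(F)$. Since a resolution of $F$ also resolves $f(F)$, Lemma \ref{lem:kernel} gives $K(f(F))=\ker f^*$.

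Let $\sH$ be the germ at $f$ of the relative space of holomorphic maps from the Kuranishi family of $F$ to $\sX$, over $\Def(F)\times\Def(X)$; see \cite{Gra,Pou}. It carries a versal deformation of $f$, and $\Def(F,X)$ is its image in $\Def(X)$. If $f$ is an embedding, so are its deformations, and one may use the germ of the relative Douady space instead. In \cite{LP} one takes the image of the entire irreducible components of that space through $[F]$. Our results hold for either definition, since a component maps into a closed analytic set as soon as one of its germs does.

\subsection{Preparations}

Choose coordinates $t_1,\dots,t_d$ on $\Sigma$. Let $\mm$ be the maximal ideal of $A=\sO_{\Sigma,0}$, and put $A_N=A/\mm^{N+1}$. Replace $B$ by a small ball around $b$, and give $X_t\times B$ the symplectic form $\sigma_t-\sigma_B$. We denote by $\{h,\cdot\}$ the vector field whose contraction with this form is $dh$.

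Let $g:F\to X\times B\subset\sX_\Sigma\times B$ be the map $(f,b)$. On the compact topological space $F$ consider the sheaves
\[
\sP_A=g^{-1}\sO_{\sX_\Sigma\times B},\qquad \sP_N=\sP_A\otimes_AA_N,\qquad \sP=\sP_0,
\]
which are sheaves of Poisson algebras. Let $\sQ$ be the sheaf of germs of holomorphic functions on $\Gamma$ at points of $F$.

Since $f$ is unramified, $(e,\pi):\Gamma\to X\times B$ is a local embedding along $F$. Thus $\sQ=\sP/\sI$ for an ideal $\sI$. Locally $\Gamma$ is a reduced subspace of pure dimension $2n-k=\frac12\dim(X\times B)$ on whose smooth locus $\sigma-\sigma_B$ vanishes. Therefore
\begin{equation}\label{eq:inv}
\{\sI,\sI\}\subset\sI .
\end{equation}
Flatness of $\pi$ and the vanishing of $h^1(\sO_F)$ give
\begin{equation}\label{eq:van}
H^1(F,\sQ)=(R^1\pi_*\sO_\Gamma)_b=0 .
\end{equation}

A \emph{splitting} over an open subset of $F$ is a $\C$-linear endomorphism $\xi$ of $\sP_A$ which is a derivation for both the product and the bracket, and which satisfies $\xi(t_a)=t_a$ and $\xi(\sP_A)\subset\mm\sP_A$. If $\xi$ is a splitting and $h\in\mm\sP_A$, then $\xi+\{h,\cdot\}$ is again a splitting.

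A splitting acts on $\mm^r\sP_A/\mm^{r+1}\sP_A$ as multiplication by $r$. So it is diagonalizable on $\sP_N$, and its kernel there is a Poisson subalgebra mapping isomorphically onto $\sP$. By flatness we get an isomorphism of Poisson algebras $\sP\otimes A_N\cong\sP_N$. Let $\sI_N^\xi\subset\sP_N$ be the image of $\sI\otimes A_N$.

\begin{lemma}\label{lem:split}
Let $\xi'=\xi+\{h,\cdot\}$, where the image of $h$ in $\sP_N$ lies in $\mm\sI_N^\xi$. Then $\sI_N^{\xi'}=\sI_N^\xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:inv} the ideal $\sI_N^\xi$ is stable under $\xi'$. It is therefore stable under the projector onto $\ker\xi'$, which is a polynomial in $\xi'$ and is the identity modulo $\mm$. So $\sI_N^\xi$ contains the lift to $\ker\xi'$ of every section of $\sI$, that is, $\sI_N^{\xi'}\subset\sI_N^\xi$. Both quotients are flat over $A_N$ with reduction $\sQ$, so the ideals are equal.
\end{proof}

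The next lemma is where the definition of $\Sigma$ is used. Open covers of $F$ will be refined without further mention.

\begin{lemma}\label{lem:cocycle}
There are an open cover $(U_i)$ of $F$, splittings $\xi_i$ on $U_i$, and a $1$-cocycle $(h_{ij})$ with values in $\mm\sP_A$, such that $\xi_j-\xi_i=\{h_{ij},\cdot\}$.
\end{lemma}

\begin{proof}
By Darboux's theorem with parameters, $\sX_\Sigma$ has local coordinates $(x_r,y_r,t_a)$ in which $\sigma_t=\sum dx_r\wedge dy_r$. In the $i$-th chart put
\[
\theta_i=\sum x_r\,dy_r,\qquad \xi_i=\sum t_a\,\partial/\partial t_a .
\]
Letting $\xi_i$ act trivially on $B$ we get splittings, and $\iota_{\xi_i}d\theta_i=0$.

Choose functions $k_{ij}$ with $\theta_j-\theta_i\equiv dk_{ij}$ modulo the $dt_a$. Up to sign, the coboundary of $(k_{ij})$ represents the class $f^*[\sigma_t]\in H^2(F,\C)\otimes A$. This class vanishes by definition of $\Sigma$. After adding elements of $A$ to the $k_{ij}$, we may thus assume that they form a cocycle. Write
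\[
\theta_j-\theta_i-dk_{ij}=\sum_a\beta_{ij,a}\,dt_a,\qquad h_{ij}=\sum_at_a\beta_{ij,a}.
\]
The $\beta_{ij,a}$, and hence the $h_{ij}$, are cocycles. Modulo the $dt_a$ we have
\[
\iota_{\xi_j-\xi_i}d\theta_i=\iota_{\xi_j}(d\theta_i-d\theta_j)=-\iota_{\xi_j}\sum_ad\beta_{ij,a}\wedge dt_a\equiv dh_{ij}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{prop}\label{prop:formal}
There are ideals $\sI_N\subset\sP_N$, compatible under reduction, such that $\sI_0=\sI$ and $\sP_N/\sI_N$ is flat over $\sO_{B,b}\otimes A_N$.
\end{prop}

\begin{proof}
For $a_i\in\mm\sP_A(U_i)$ we may replace the data of Lemma \ref{lem:cocycle} by
\[
\xi_i-\{a_i,\cdot\},\qquad h_{ij}-a_j+a_i .
\]
We show by induction on $N$ that we can achieve
\begin{equation}\tag{$*_N$}
\text{the image of $h_{ij}$ in $\sP_N$ lies in $\mm\sI_N^{\xi_i}$,}
\end{equation}
using at the $N$-th step only sections $a_i$ of $\mm^N\sP_A$. By Lemma \ref{lem:split}, $(*_N)$ implies that the $\sI_N^{\xi_i}$ glue to an ideal $\sI_N$, which later steps do not change.

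Condition $(*_0)$ is trivial. Assume $(*_{N-1})$. The subsheaf $\mm\sI_N^{\xi_i}$ of $\sP_N$ depends only on $\sI_{N-1}^{\xi_i}$, so these subsheaves glue to a sheaf $\sJ$. The cocycle $(h_{ij})$ takes values in $\sJ+\mm^N\sP_N$, and
\[
(\sJ+\mm^N\sP_N)/\sJ\cong\sQ\otimes_\C(\mm^N/\mm^{N+1}).
\]
By \eqref{eq:van} there are $a_i\in\mm^N\sP_A(U_i)$ with $h_{ij}\equiv a_j-a_i$ modulo $\sJ$. The corresponding replacement does not change $\sJ$, and it achieves $(*_N)$.

Finally, $\sP_N/\sI_N$ is flat over $A_N$, and its reduction $\sQ$ is flat over $\sO_{B,b}$. The fiberwise criterion of flatness concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Truncating the sheaves $\sP_N/\sI_N$ gives compatible deformations of $f$ over all infinitesimal neighborhoods of $(b,0)$ in $B\times\Sigma$. They are induced by a formal map $B\times\Sigma\to\sH$ over $\Def(X)$. By Artin's approximation theorem \cite{Art}, there is a convergent map over $\Def(X)$ which agrees with it to first order. After shrinking we obtain a flat family
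\[
f_{s,t}:F_{s,t}\to X_t,\qquad(s,t)\in B\times\Sigma,\qquad f_{b,0}=f.
\]
In particular $\Sigma\subset\Def(F,X)\subset\Hdg_F$. By Proposition \ref{prop:hodge} these inclusions are equalities, and the codimension is as claimed.

For $(s,t)$ near $(b,0)$, the space $F_{s,t}$ is reduced of pure dimension $k$, the map $f_{s,t}$ is finite, and $h^1(\sO_{F_{s,t}})=0$. The exponential sequence gives $H^1(F_{s,t},\C)=0$. The image cycle $Y_{s,t}$ is reduced and irreducible, as this is an open condition on cycles. Thus $f_{s,t}$ is bimeromorphic onto $Y_{s,t}$, and $H^1(Y_{s,t},\C)\to H^1(\tilde Y_{s,t},\C)$ vanishes, because it factors through $H^1(F_{s,t},\C)$. Moreover $Y_{s,t}$ is isotropic, since every class in $K(f(F))$ vanishes on a neighborhood of $f(F)$ in $\sX$.

The family over $B\times\{0\}$ agrees with $\Gamma$ to first order along $F$. Its evaluation map therefore has rank $2n-k$ at a general point of $F$. The same then holds at some point of the family over $B\times\{t\}$, for every small $t$. Proposition \ref{prop:sweep} now applies to the Zariski closure of $\{Y_{s,t}\mid s\in B\}$ in the Barlet space of $X_t$, and it yields $P_t$.
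\end{proof}

\section{Deformations of irregular fibers}

We now use the notation of Theorem \ref{thm:B}. Let $\sigma_S$ be the symplectic form of $S$, and let $\rho:X\to\bar X=S^{(n)}$ be the Hilbert--Chow morphism, with exceptional divisor $E$. Recall from \cite{Bea} that $H^2(X,\C)=H^2(S,\C)\oplus\C[E]$ is an orthogonal decomposition, and that $\Def(S)\subset\Def(X)$ is the Hodge locus of $[E]$.

\subsection{Preparations}

Let $T^1=\operatorname{Ext}^1(\Omega_{\bar X},\sO_{\bar X})$ be the space of first order deformations of $\bar X$, and let $\Delta\subset S^n$ be the union of the diagonals. Restricting $\kappa\in T^1$ to $\bar X_\reg$ and pulling back gives a class $\tilde\kappa\in H^1(S^n\setminus\Delta,T_{S^n})$.

Let $U\subset S$ be a bidisc with coordinates $(u,v)$ such that $\sigma_S=du\wedge dv$. Let $U_3,\dots,U_n\subset S$ be balls, disjoint from each other and from $U$. On $U\times U\times U_3\times\dots\times U_n$ we use the coordinates
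\[
x=u_1-u_2,\qquad y=v_1-v_2,\qquad u_1+u_2,\qquad v_1+v_2,
\]
together with coordinates on the $U_j$. The complement of $\Delta$ in this chart is covered by $\{x\ne0\}$ and $\{y\neq0\}$. The exact sequence in the next lemma is known, compare \cite{Fan}; we need the explicit cocycle.

\begin{lemma}\label{lem:T1}
There is an exact sequence $0\to H^1(S,T_S)\to T^1\xrightarrow{\lambda}\C$, whose first map is induced by taking symmetric products. In every chart as above, $\tilde\kappa$ is represented by the cocycle
\begin{equation}\label{eq:cocycle}
\frac{\lambda(\kappa)}2\Big(\frac1{xy^2}\,\partial_x-\frac1{x^2y}\,\partial_y\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar X_*\subset\bar X$ be the open set of cycles with at least $n-1$ distinct points, and let $S^n_*\subset S^n$ be its preimage. Since $\bar X$ is normal, a first order deformation of $\bar X$ is determined by its restriction to $\bar X_*$. The locally trivial deformations of $\bar X_*$ are classified by
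\[
H^1(\bar X_*,T_{\bar X})=H^1(S^n_*,T_{S^n})^{\mathfrak S_n}=H^1(S^n,T_{S^n})^{\mathfrak S_n}=H^1(S,T_S).
\]
Here we use that $\mathfrak S_n$ acts freely in codimension one, that $S^n\setminus S^n_*$ has codimension at least $4$, and the K\"unneth formula. Thus $T^1/H^1(S,T_S)$ injects into $H^0(\bar X_*,\mathcal Ext^1(\Omega_{\bar X},\sO_{\bar X}))$.

Put $a=x^2$, $b=y^2$, $c=xy$. In a chart, $\bar X$ is an open subset of the product of the cone $ab=c^2$ with a manifold. So on $\bar X_*$ the sheaf $\mathcal Ext^1$ is a line bundle on the singular locus, generated by the deformation $ab-c^2=\epsilon$. It is dual to the line spanned by the equation $ab-c^2$ of the normal cone. This equation is invariant under $\mathrm{SL}_2$, so the generator does not depend on the Darboux coordinates. The singular locus of $\bar X_*$ is dominated by the complement of the diagonals in $S^{n-1}$, and hence has only constant holomorphic functions. Consequently $\kappa$ is given in every chart by $ab-c^2=\lambda(\kappa)\epsilon$, for a single constant $\lambda(\kappa)$.

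This deformation is trivialized by $\lambda(\kappa)a^{-1}\partial_b$ on $\{a\ne0\}$ and by $\lambda(\kappa)b^{-1}\partial_a$ on $\{b\ne0\}$. The difference $\lambda(\kappa)(b^{-1}\partial_a-a^{-1}\partial_b)$ is tangent to the cone and lifts to \eqref{eq:cocycle}.
\end{proof}

Fix distinct points $x_3,\dots,x_n\in S\setminus C$. For $p\in S\setminus(C\cup\{x_3,\dots,x_n\})$, the curve $C_p=C\times\{(p,x_3,\dots,x_n)\}$ is disjoint from $\Delta$. Let
\[
o_\kappa(p)\in H^1(C,\sO_C)\otimes T_pS
\]
be the component of $\tilde\kappa|_{C_p}$ along the second factor of $S^n$.

\begin{lemma}\label{lem:residue}
If $o_\kappa(p)=0$, then $\lambda(\kappa)\,dh(p)=0$ for every $h\in H^0(S,\sO_S(C))$.
\end{lemma}

\begin{proof}
Let $\omega\in H^0(C,\Omega_C)$ be the residue of $h\sigma_S$. Serre duality turns $o_\kappa$ into a holomorphic vector field $\langle o_\kappa,\omega\rangle$ on $S\setminus(C\cup\{x_3,\dots,x_n\})$. We determine its behavior along $C$.

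Choose a chart $U$ with $C\cap U=\{v=0\}$. With a fixed sign convention for residues, $h=w(u)/v+(\text{holomorphic})$ and $\omega=w(u)\,du$. Let $(u_1,0)$ be the point of $C\cap U$ and $p=(u,v)$ the second point, so that $x=u_1-u$ and $y=-v$. The component of \eqref{eq:cocycle} along the second factor is
\begin{equation}\label{eq:second}
-\frac{\lambda(\kappa)}4\Big(\frac{\partial_u}{(u_1-u)\,v^2}+\frac{\partial_v}{(u_1-u)^2\,v}\Big).
\end{equation}

The set $(C\times U)\setminus\Delta$ is covered by the complement of the graph $\{u_1=u\}$ and by $(C\cap U)\times(U\setminus C)$. For this cover, \eqref{eq:second} defines a class $\gamma\in H^1((C\times U)\setminus\Delta,\mathrm{pr}_2^*T_S)$. The second component of $\tilde\kappa$ agrees with $\gamma$ on $((C\cap U)\times U)\setminus\Delta$. By the Mayer--Vietoris sequence, their difference extends to a class on all of $C\times U$. This class contributes to $\langle o_\kappa,\omega\rangle$ a vector field that is holomorphic on $U$.

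The contribution of $\gamma$ is the residue at $u_1=u$ of the product of \eqref{eq:second} with $w(u_1)\,du_1$, namely
\[
-\frac{\lambda(\kappa)}4\Big(\frac{w(u)}{v^2}\,\partial_u+\frac{w'(u)}v\,\partial_v\Big).
\]
Up to a holomorphic term this is $\frac{\lambda(\kappa)}4H_h$, where $H_h=h_v\partial_u-h_u\partial_v$ is the Hamiltonian vector field of $h$. So $\langle o_\kappa,\omega\rangle-\frac{\lambda(\kappa)}4H_h$ extends holomorphically across $C$. By Hartogs' theorem it also extends across the points $x_j$. Since $H^0(S,T_S)=0$, we conclude that
\[
\langle o_\kappa,\omega\rangle=\frac{\lambda(\kappa)}4\,H_h .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

We take $p_1,\dots,p_{n-k}$ distinct and outside $C\cup R$, and such that
\begin{equation}\label{eq:general}
dh(p_1)\ne0\quad\text{for some }h\in H^0(S,\sO_S(C)).
\end{equation}
Since $C$ has positive genus, $h^0(\sO_S(C))\ge2$. So these conditions define a dense Zariski open set. Let $\sH$ be the germ at $[F]$ of the relative Douady space of $\sX\to\Def(X)$.

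\begin{prop}\label{prop:trap}
The image of $\sH$ in $\Def(X)$ is contained in $\Def(S)$.
\end{prop}

\begin{proof}
We have $\rho_*\sO_X=\sO_{\bar X}$ and $R^1\rho_*\sO_X=0$. By \cite[Proposition 11.4]{KM}, $\rho$ extends to a morphism of Kuranishi families over a map $\Def(X)\to\Def(\bar X)$. The Kuranishi family of $\bar X$ is universal because $H^0(T_{\bar X})=0$. By Lemma \ref{lem:T1}, symmetric products embed $\Def(S)$ in $\Def(\bar X)$. We claim that $\sH\to\Def(\bar X)$ factors through this subspace.

It suffices to check this on points $\Spec\Lambda\to\sH$ with $\Lambda$ local Artinian, and we use induction on the length of $\Lambda$. Such a point gives morphisms of flat deformations
\[
F_\Lambda\subset X_\Lambda\to\bar X_\Lambda .
\]
Let $\Lambda\to\Lambda'$ be a surjection with one-dimensional kernel, and assume that $\bar X_{\Lambda'}\cong S_{\Lambda'}^{(n)}$. Choose a lifting $S_\Lambda$ of $S_{\Lambda'}$. The two liftings $\bar X_\Lambda$ and $S_\Lambda^{(n)}$ of $\bar X_{\Lambda'}$ differ by a class $\kappa\in T^1$.

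Let $W$ be a small ball around $p_1$. Then
\[
V=W\times(S\setminus\overline W)^{(n-1)}
\]
is an open neighborhood of $\rho(F)$ in $\bar X$. Let $z$ be a holomorphic function on $W$, regarded also as a function on $V$. Extend $z$ to $S_\Lambda$ over $W$. This gives a function on $S_\Lambda^{(n)}$ over $V$; let $z'$ be its restriction to $\bar X_{\Lambda'}$. The obstruction to extending $z'$ to $\bar X_\Lambda$ over $V_\reg$ is, up to sign, the class $\kappa(z)\in H^1(V_\reg,\sO)$ obtained by differentiating $z$ along a cocycle representing $\kappa$.

The pullback of $z'$ to $F_{\Lambda'}$ is a global function. As $F$ is compact, connected and reduced, it lies in $\Lambda'$, and so it extends to $F_\Lambda$. By functoriality of the obstruction, $\kappa(z)$ pulls back to zero on $F\setminus E$.

Now let $x_3,\dots,x_n$ consist of $k-1$ distinct points of $R$ together with $p_2,\dots,p_{n-k}$. Then $F\setminus E$ contains the image of the curve $C_{p_1}$. The restriction of $\kappa(z)$ to this curve is $dz(o_\kappa(p_1))$. Since $z$ is arbitrary, $o_\kappa(p_1)=0$. Lemma \ref{lem:residue} and \eqref{eq:general} give $\lambda(\kappa)=0$, that is, $\kappa\in H^1(S,T_S)$. Changing $S_\Lambda$ by this class we obtain $\bar X_\Lambda\cong S_\Lambda^{(n)}$, and the claim follows.

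Thus, for $t$ in the image of $\sH$, the morphism $\rho$ deforms to a morphism $X_t\to S_s^{(n)}$, where $S_s$ is a deformation of $S$. The image of the induced map on $H^2$ is constant, equal to $[E]^\perp$, and it is a Hodge substructure of $H^2(X_t)$. Hence $[E]$ is of type $(1,1)$ on $X_t$, which means that $t\in\Def(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $B^\circ\subset S^{[n-k]}$ be the set of reduced subschemes disjoint from $C\cup R$, and let $P$ be the closure of $C\times R^{[k-1]}\times B^\circ$ in $X$. This product is Zariski open in $P$ and proper over $B^\circ$. On it, $\sigma$ is the pullback of the symplectic form of $S^{[n-k]}$. As $\dim P=2n-k$, the subvariety $P$ is smoothly algebraically coisotropic with general fiber $F$.

Put $r=\min(k,2)=b_2(F)$. When $k=1$, all conditions involving $R$ are to be omitted. The restriction $H^2(S,\C)\to H^2(F,\C)$ is $\beta\mapsto(\beta\cdot C,\beta\cdot R)$. It is surjective, because $[C]\neq0$, $C\cdot R=0$ and $R^2=-2$. Since $\dim\Def(X)=21$, Proposition \ref{prop:hodge} gives $\dim\Hdg_F\le21-r$.

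Let $D\subset\Def(S)$ be the locus where $[C]$ and $[R]$ stay of type $(1,1)$. It is smooth of dimension $20-r$. Both curves deform over $D$, as is classical (it is the case $n=1$ of \cite{Voi92}). Hence $D\subset\Def(F,X)$.

We produce one more first order deformation. Near $F$, the manifold $X$ is the product of a neighborhood of $C$ in $S$, a neighborhood of $R^{[k-1]}$ in $S^{[k-1]}$, and balls around the $p_j$. The divisor $E$ and the divisor $D_R$ of subschemes meeting $R$ are pulled back from the second factor. On $R^{[k-1]}\cong\PP^{k-1}$, the divisor $D_R$ has degree $R^2=-2$; let $m$ be the degree of $E$. Put $L=\sO_X(2E+mD_R)$ if $k\ge2$, and $L=\sO_X(E)$ if $k=1$. Then $L|_P$ is trivial near $F$.

Let $\tau$ be the direction with $\tau\ctr\sigma=c_1(L)$. By Lemma \ref{lem:first}, $F$ deforms to first order in the direction $\tau$. This direction is not tangent to $\Def(S)$, since $c_1(L)\notin H^2(S,\C)$. So $F$ deforms to first order along the space $T_0D\oplus\C\tau$ of dimension $21-r$, and this space is contained in $T_0\Hdg_F$. As $\Hdg_F$ is smooth of dimension at most $21-r$, we get (1).

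It also follows that $\Hdg_F$ is transverse to $\Def(S)$. Their intersection is thus smooth of dimension $20-r$. By Proposition \ref{prop:trap},
\[
D\subset\Def(F,X)\subset\Hdg_F\cap\Def(S),
\]
and comparing dimensions gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
That (ii) implies (i) is \cite[Theorem 1.1]{LP}. For the converse we need, for each $q\ge1$, a projective $K3$ surface with a smooth curve $C$ of genus $q$ and a smooth rational curve $R$ disjoint from it. Then $h^1(\sO_F)=q$ in Theorem \ref{thm:B}.

For $q=1$, take an elliptic $K3$ surface with a reducible fiber. For $q\ge2$, take a $K3$ surface with Picard lattice $\Z H\oplus\Z R$, where $H^2=2q-2$, $H\cdot R=0$ and $R^2=-2$. After reflections and changes of sign, $H$ is nef and $R$ is effective. All components of $R$ lie in $H^\perp=\Z R$, so $R$ is a smooth rational curve. No class has degree $1$ against $H$, so $|H|$ is base point free \cite{SD}. Take for $C$ a general member of $|H|$.
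\end{proof}

\section{Examples and final remarks}

\begin{example}\label{ex:cc}
Let $S$ be a general elliptic $K3$ surface in Weierstrass form, and let $R$ be its zero section. The fixed locus of the involution $\iota=-1$ is the disjoint union of $R$ and a smooth curve $C$ of genus $10$. All points $c\in C$ are rationally equivalent in $S$ (see \cite{Huy}). Indeed, $2c=c+\iota(c)$ is pulled back from the rational surface $S/\iota$, and $\mathrm{CH}_0(S)$ is torsion free.

Adding fixed points outside $C$ defines a rational map $S\dashrightarrow S^{[n]}$ which is regular along $C$. So the points of the curve $C_{p_1}\subset F$ are rationally equivalent in $S^{[n]}$. This curve meets every projective space $\{c\}\times\PP^{k-1}\subset F$. Hence, for all $1\le k<n$, Theorem \ref{thm:B} gives unstable fibers which are constant cycle subvarieties.
\end{example}

\begin{example}
Let $S$ be an elliptic $K3$ surface with a smooth fiber $C$, a nodal fiber $C'$, and a component $R$ of a reducible fiber. Replace $C$ by $C'$ in the definition of $F$. The result is a singular leaf $F'\cong C'\times\PP^{k-1}$ of another coisotropic subvariety, with $[F']=[F]$. Its normalization $\PP^1\times\PP^{k-1}\to X$ is unramified. By Theorem \ref{thm:A}, it deforms over all of $\Hdg_F$, and its deformations sweep out coisotropic subvarieties. The smooth fiber $F$, in the same class, cannot leave the hypersurface of Hilbert schemes.
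\end{example}

\begin{example}
Irregular fibers can be stable, so stability does not depend on the isomorphism type of $F$ alone. For $n\ge3$, let $F''\subset S^{[n]}$ consist of the subschemes $c+\eta+p_2+\dots+p_{n-2}$, where $c\in C$ and $\eta$ has length two and support $p_1$. This is a general fiber of a smoothly algebraically coisotropic subvariety. It is isomorphic to $C\times\PP^1$, like the unstable fiber of Theorem \ref{thm:B} for $k=2$. Here $K(F'')=[C]^\perp\subset H^2(S,\C)$. So $\Sigma_{F''}$ is the Hodge locus of $C$ in $\Def(S)$, over which $F''$ visibly deforms. By Proposition \ref{prop:hodge}, $F''$ is stable.
\end{example}

\begin{remark}
In Theorem \ref{thm:B} the relative Douady space is non-reduced at $[F]$. Indeed, its reduction maps into $\Def(S)$, while its tangent space does not map into $T_0\Def(S)$. So the smoothness statement on which the proof in \cite{LP} rests also fails without \eqref{eq:hyp}.
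\end{remark}

The obstructed direction in Theorem \ref{thm:B} is that of a divisor class. One may ask whether irregular fibers at least survive the deformations that keep all of $\NS(X)$ algebraic. To first order they do.

\begin{prop}\label{prop:NS}
Let $X$ be projective and let $F$ be a general fiber of a smoothly algebraically coisotropic subvariety, of any irregularity. Then $F$ deforms to first order in every direction $\tau$ such that $\tau\ctr\sigma$ is orthogonal to $\NS(X)$.
\end{prop}

\begin{proof}
Choose a smooth projective model $\pi:\Gamma\to B$ such that $e$ is an isomorphism near $F$. The form $\sigma_B$ extends holomorphically to $B$, since its pullback $e^*\sigma$ is holomorphic. The classes $\alpha$ with $e^*\alpha\in\pi^*H^2(B)$ thus form a rational Hodge substructure of $H^2(X)$ containing $\sigma$. It contains the transcendental part $\NS(X)^\perp$. Hence $e^*(\tau\ctr\sigma)=\pi^*\beta$ for some $\beta\in H^1(B,\Omega_B)$. This class vanishes over a ball around $b$, and Lemma \ref{lem:first} applies.
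\end{proof}

\begin{remark}
Two questions are not settled here. We do not know whether Proposition \ref{prop:NS} holds to all orders. Also, the method of Section \ref{sec:sing} says nothing about a leaf $F$ with $h^1(\sO_F)\neq0$ whose irregularity can be removed only by a ramified partial normalization.
\end{remark}

\begin{thebibliography}{CMP}

\bibitem[Art]{Art} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968).

\bibitem[BL]{BL} B. Bakker, C. Lehn, \emph{A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. 23 (2021).

\bibitem[Bea]{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[CMP]{CMP} F. Charles, G. Mongardi, G. Pacienza, \emph{Families of rational curves on holomorphic symplectic varieties and applications to $0$-cycles}, Compos. Math. 160 (2024).

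\bibitem[DK]{DK} A. D'Agnolo, M. Kashiwara, \emph{On quantization of complex symplectic manifolds}, Comm. Math. Phys. 308 (2011).

\bibitem[Del]{Del} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[Fan]{Fan} B. Fantechi, \emph{Deformation of Hilbert schemes of points on a surface}, Compositio Math. 98 (1995).

\bibitem[Fu1]{Fuj78} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. RIMS 14 (1978).

\bibitem[Fu2]{Fuj80} A. Fujiki, \emph{Duality of mixed Hodge structures of algebraic varieties}, Publ. RIMS 16 (1980).

\bibitem[Gra]{Gra} H. Grauert, \emph{Der Satz von Kuranishi f\"ur kompakte komplexe R\"aume}, Invent. Math. 25 (1974).

\bibitem[HLL]{HLL} A. H\"oring, V. Lazi\'c, C. Lehn, \emph{A semiampleness result for hyperk\"ahler fourfolds and smoothings of Lagrangian subvarieties}, arXiv:2610.31497.

\bibitem[Huy]{Huy} D. Huybrechts, \emph{Curves and cycles on K3 surfaces}, Algebr. Geom. 1 (2014).

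\bibitem[KV]{KV} D. Kaledin, M. Verbitsky, \emph{Period map for non-compact holomorphically symplectic manifolds}, Geom. Funct. Anal. 12 (2002).

\bibitem[Kle]{Kle} S. Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. 123, AMS, 2005.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).

\bibitem[Leh]{Leh} C. Lehn, \emph{Deformations of Lagrangian subvarieties of holomorphic symplectic manifolds}, Math. Res. Lett. 23 (2016).

\bibitem[LP]{LP} C. Lehn, G. Pacienza, \emph{Stability of coisotropic fibrations on holomorphic symplectic manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019), 965--980; arXiv:1512.08672.

\bibitem[LL]{LL} E. Looijenga, V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).

\bibitem[MN]{MN} S. Mukai, H. Nasu, \emph{Obstructions to deforming curves on a 3-fold, I}, J. Algebraic Geom. 18 (2009).

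\bibitem[Pou]{Pou} G. Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa (3) 23 (1969).

\bibitem[Ran]{Ran} Z. Ran, \emph{Hodge theory and deformations of maps}, Compositio Math. 97 (1995).

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem[Ver]{Ver} M. Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996).

\bibitem[Vo1]{Voi92} C. Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, 1992.

\bibitem[Vo2]{Voi16} C. Voisin, \emph{Remarks and questions on coisotropic subvarieties and $0$-cycles of hyper-K\"ahler varieties}, in: K3 surfaces and their moduli, Progr. Math. 315, 2016.

\end{thebibliography}

\end{document}
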